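\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathscr G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{AVTD solutions to the Einstein equations without symmetry\\ in generalized wave gauges}
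\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth solutions of the Einstein vacuum and Einstein--scalar field equations, with no symmetry, which are asymptotically velocity term dominated (AVTD) in generalized wave gauges. We give a necessary and sufficient condition on the gauge source, and we classify the coordinate systems in which a given solution is AVTD. In general the gauge must be adapted to the Kasner directions: we exhibit a vacuum solution on $T^3$ which is AVTD, but not in any global harmonic coordinates. For Gowdy spacetimes we extend the theorem of Ames, Beyer, Isenberg and LeFloch from $0<k<3/4$ to $0<k<1$, under optimal conditions on the gauge source functions, and we answer their question about the solution space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many cosmological solutions of Einstein's equations have a simple structure near their past boundary. Each observer sees the geometry approach a Kasner spacetime, whose parameters vary from one observer to the next. Such solutions are called \emph{asymptotically velocity term dominated} (AVTD) \cite{ELS,IM90}. The notion refers to a system of coordinates, and so one would like to know in which coordinates it holds. Generalized wave coordinates \cite{Fr} are of particular interest, since they make the field equations hyperbolic and are used in simulations of singularities \cite{Ga}.

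Ames, Beyer, Isenberg and LeFloch \cite{ABIL} proved that there are smooth AVTD vacuum solutions in an infinite dimensional family of generalized wave gauges. Their solutions have Gowdy symmetry and asymptotic velocity $0<k<3/4$, and the leading term of one gauge source function is tied to the metric data by a constraint. They asked whether all these solutions come from solutions in areal coordinates. They also proposed to extend the result to $U(1)$ symmetry and to spacetimes with no symmetry.

Since then, AVTD solutions without symmetry have become well understood in other gauges. Following the analytic results of \cite{AR,IM02}, Fournodavlos and Luk \cite{FL} constructed smooth vacuum solutions in Gaussian coordinates (see also \cite{AF}). Franco-Grisales \cite{FG} did so for all non-degenerate data on the singularity in the sense of Ringstr\"om \cite{Ri22}. Stable big bang formation was proved in constant mean curvature (CMC) foliations \cite{FRS,OPR}, with complete asymptotics in \cite{FGR}. Localized versions use specially chosen time functions \cite{BO,FGloc}; in \cite{BO} one particular wave gauge, for a conformal metric, is combined with Lagrangian coordinates. The dependence of AVTD behavior on the choice of a harmonic time function was discussed by Isenberg and Moncrief \cite[Section~5]{IM02}. To our knowledge, no analogue of the theorem of \cite{ABIL} has been obtained outside Gowdy symmetry.

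This paper contains the following results.
\begin{enumerate}
\item In any dimension and without symmetry, an AVTD metric can be put in a generalized wave gauge, with the same asymptotics, if and only if the gauge source is asymptotic to $-dt/t$ (Theorem~\ref{th:main}). We also determine when the coordinates are unique. This yields AVTD solutions in all these gauges for the data on the singularity of \cite{FG}, and for the open sets of CMC Cauchy data of \cite{OPR,FGR} (Corollary~\ref{cor:einstein}).
\item All coordinate systems in which a given solution is AVTD are classified (Theorem~\ref{th:iso}).
\item Our gauges are defined with the help of the frame of Kasner directions, and this cannot be avoided. For certain polarized $U(1)$-symmetric vacuum data on $T^3$, the solution is AVTD in no global coordinates with gauge source functions of the kind used in \cite{ABIL}, and in no global harmonic coordinates (Theorem~\ref{th:no}).
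\item The theorem of \cite{ABIL} holds for $0<k<1$, without the constraint on the gauge source, and under optimal decay assumptions (Theorem~\ref{th:gowdy}). Its solutions all come from areal ones, up to two constant rescalings which cannot be omitted (Corollary~\ref{cor:space}).
\end{enumerate}

Unlike \cite{ABIL}, we do not solve the reduced Einstein equations. We start from a spacetime given in some other gauge, and solve a singular initial value problem for the coordinates. The difficulty is the anisotropy of the metric: a change of coordinates which is small in a chart may change the components of the metric in a Kasner frame by unbounded amounts. We parametrize the unknown map by flows of the rescaled Kasner frame, which turns the gauge condition into a semilinear Fuchsian system with bounded coefficients.

Section~\ref{sec:sivp} provides the existence theory for such systems, and Section~\ref{sec:geo} introduces the metrics, gauges and maps with which we work. The main result is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:torus} treats coordinate gauges on the torus, and Section~\ref{sec:gowdy} treats the Gowdy spacetimes. Two technical arguments are placed in the appendices.

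\section{The singular initial value problem}\label{sec:sivp}

\subsection{Function spaces}

Let $\Sigma$ be a closed $n$-manifold with a global frame $E_1,\dots,E_n$ and dual frame $\theta^1,\dots,\theta^n$. Set $M=(0,\delta]\times\Sigma$ and $D=t\partial_t$. All functions are smooth. All statements concern germs at $t=0$, so that $\delta$ may be decreased whenever necessary. Indices $a,b,c$ run from $1$ to $n$, Greek indices run from $0$ to $n$, and $E_I$ denotes a product of $|I|$ frame fields.

For $\mu\in\R$, let $X_\mu$ be the space of functions $f$ with $D^jE_If=O(t^\mu)$, uniformly on $\Sigma$, for all $j$ and $I$. We put
\[X_+=\bigcup_{\mu>0}X_\mu .\]
Then $X_\mu X_\nu\subset X_{\mu+\nu}$ and $(\log t)X_+\subset X_+$. Moreover $t^{\rho(x)}\in X_\mu$ if $\mu<\min\rho$. In formulas, the symbol $X_\mu$ also stands for an unspecified element of that space.

Let $z$ be a parameter which varies near a base point of $\R^m$. We call $f(t,x,z)$ \emph{regular}, with \emph{limit} $f_*(x,z)$, if $f_*$ is smooth and there is one $\mu>0$ such that all derivatives $D^jE_I\partial_z^\beta(f-f_*)$ are uniformly $O(t^\mu)$. Sums, products, derivatives and compositions of regular functions are regular. So are solutions of linear ordinary differential equations, on a compact interval of an auxiliary variable, with regular coefficients and data.

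\subsection{Well-posedness for Fuchsian systems}

We consider systems
\begin{equation}\label{eq:fuchs}
\cP[U]:=S^0(t,x)DU+S^a(t,x)E_aU-f(t,x,U)=0 .
\end{equation}
Here $S^0,S^a$ are symmetric matrices with $S^0-I\in X_+$ and $S^a\in X_+$, and $f$ is regular near $U=0$ with $f_*(x,0)=0$. We write $\cN(x)=\partial_Uf_*(x,0)$.

\begin{theorem}\label{th:fuchs}
\begin{enumerate}
\item If $\bar U\in X_+$, $\cP[\bar U]\in X_\mu$ and $0<\mu'<\mu$, then \eqref{eq:fuchs} has a solution in $\bar U+X_{\mu'}$. In particular (take $\bar U=0$), it has a solution in $X_+$.
\item Two solutions in $X_+$ coincide if their difference lies in every $X_\mu$.
\item If no eigenvalue of $\cN(x)$, $x\in\Sigma$, has positive real part, then the solution in $X_+$ is unique.
\end{enumerate}
\end{theorem}

The proof follows the scheme of \cite{Re,BL,ABIL13,FL}: an approximate solution of high order is corrected by a weighted energy estimate. Part (i) needs no eigenvalue or block diagonality condition, because we solve the model equation by the classical Lyapunov--Perron splitting, applied locally in $x$.

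\begin{lemma}\label{lem:ode}
Let $r\in X_\mu$ and $0<\mu'<\mu$. Then $(D-\cN)W=r$ has a solution $W\in X_{\mu'}$. If no eigenvalue of $\cN$ has positive real part, every solution in $X_+$ lies in $X_\mu$.
\end{lemma}

\begin{proof}
A partition of unity on $\Sigma$ commutes with $D-\cN$, so we may work near a point $x_0$. Choose $\nu\in(\mu',\mu)$ such that no eigenvalue of $\cN(x_0)$ has real part $\nu$. The spectral projections $\Pi_-$ and $\Pi_+$ to the left and right of this line are smooth near $x_0$. By the contour integral formula, all $x$-derivatives of $y^{\cN}\Pi_-$ for $y\ge1$, and of $y^{\cN}\Pi_+$ for $y\le1$, are $O(y^\nu)$. Hence
\[W=\int_0^t(t/s)^{\cN}\Pi_-r(s)\frac{ds}s-\int_t^\delta(t/s)^{\cN}\Pi_+r(s)\frac{ds}s\]
is a solution, and its $x$-derivatives are $O(t^\nu)$. The equation gives the same bound for the $D$-derivatives.

Under the eigenvalue condition, $y^{\cN}$ and its $x$-derivatives grow more slowly than any positive power of $y\geq1$. A solution in $X_+$ therefore equals $\int_0^t(t/s)^{\cN}r(s)\,ds/s$, which lies in $X_\mu$.
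\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fuchs}]
Let $\epsilon>0$ be so small that $S^0-I$, $S^a$ and $f-f_*$ decay like $t^\epsilon$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
U\in X_\epsilon,\ \ W\in X_\nu,\ \ \nu\ge\epsilon\quad\Longrightarrow\quad \cP[U+W]-\cP[U]-(D-\cN)W\in X_{\nu+\epsilon}.
\end{equation}

(i) Take also $\epsilon<\mu'$ and $\bar U\in X_\epsilon$. Suppose that $\cP[\bar U]\in X_\nu$ with $\nu\geq\mu$. Lemma~\ref{lem:ode} gives $W\in X_{\max\{\mu',\nu-\epsilon/2\}}$ with $(D-\cN)W=-\cP[\bar U]$, and then $\cP[\bar U+W]\in X_{\nu+\epsilon/2}$. Let $K$ bound $|\partial_Uf|$ on a fixed neighborhood of $U=0$, and fix $N\ge\max\{2K+1,\mu\}$. After finitely many steps we may assume that $\cP[\bar U]\in X_{N+1}$.

For $U=\bar U+t^NV$, the equation becomes
\begin{equation}\label{eq:V}
S^0DV+S^aE_aV+NS^0V=B(t,x,t^NV)V+r,\qquad r\in X_1,
\end{equation}
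where $B(t,x,W)=\int_0^1\partial_Uf(t,x,\bar U+sW)\,ds$. For small $t$ we have $\frac12\le S^0\le2$ and $|B(t,x,0)|\le K$. Define
\[\cE_m=\sum_{|I|\le m}\int_\Sigma\la S^0E_IV,E_IV\ra,\qquad \cE_{-1}=0,\]
and suppose that $|V|\le1$. We multiply \eqref{eq:V} by $(S^0)^{-1}$, apply $E_I$, and pair with $S^0E_IV$. The terms containing $S^a$ or $DS^0$ contribute $O(t^\epsilon)\cE_m$. By Moser's inequality, so does $(B(t,x,t^NV)-B(t,x,0))V$. The commutators with $(S^0)^{-1}B(t,x,0)$ involve at most $m-1$ derivatives of $V$. Thus
\[D\cE_m\le(-2N+4K+1+C_mt^\epsilon)\cE_m+C_m(\cE_{m-1}+t^2)\le C_m(t^\epsilon\cE_m+\cE_{m-1}+t^2).\]

Now solve \eqref{eq:V} forward in time with $V(t_j)=0$, where $t_j\searrow0$. Gr\"onwall's inequality and induction on $m$ give $\cE_m\le C'_mt^2$, with constants independent of $j$, as long as $|V|\le1$. Sobolev embedding improves this to $|V|\le1/2$ for $t\le\delta$, if $\delta$ is small. A solution of a semilinear symmetric hyperbolic system continues as long as it is bounded \cite[Chapter~16]{Ta}, so all these solutions reach $t=\delta$. The equation bounds their $D$-derivatives, and a subsequence converges to a solution $V\in X_1$.

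(ii) The difference $W$ of two solutions satisfies $S^0DW+S^aE_aW=BW$ with $B$ bounded. Hence $t^{-C}\int\la S^0W,W\ra$ is non-increasing for some $C$. It tends to zero as $t\searrow0$, so $W=0$.

(iii) If the difference lies in $X_\nu$, then it lies in $X_{\nu+\epsilon}$, by \eqref{eq:taylor} and Lemma~\ref{lem:ode}. Now iterate and use (ii).
\end{proof}

Given positive functions $\sigma_a$ on $\Sigma$, set $e_0=D$ and $e_a=t^{\sigma_a}E_a$, and let $\eta=\operatorname{diag}(-1,1,\dots,1)$. A \emph{Fuchsian wave system} is a system
\begin{equation}\label{eq:wave}
G^{\alpha\beta}(t,x)e_\alpha e_\beta u+H(t,x,u,e_0u,\dots,e_nu)=0
\end{equation}
with $G^{\alpha\beta}=G^{\beta\alpha}\in\eta^{\alpha\beta}+X_+$, $H$ regular and $H_*(x,0)=0$. Its \emph{indicial operator} $L$ is obtained by replacing all coefficients by their limits, dropping the terms $e_au$, and linearizing at $u=0$. Thus $L=-D^2+H_1(x)D+H_0(x)$. Its \emph{roots} are the zeros of $\det(-z^2+zH_1+H_0)$. The following statement is derived in Appendix~\ref{app:red}.

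\begin{corollary}\label{cor:wave}
Theorem~\ref{th:fuchs} and \eqref{eq:taylor} hold for \eqref{eq:wave}, with $L$ in place of $D-\cN$ and the roots of $L$ in place of the eigenvalues of $\cN$.
\end{corollary}

\section{Kasner models and generalized wave coordinates}\label{sec:geo}

\subsection{Kasner models and AVTD behavior}

Let $n\ge3$. It is convenient to put $E_0=\partial_t$, $\theta^0=dt$ and $\sigma_0=1$, so that $e_\alpha=t^{\sigma_\alpha}E_\alpha$ has the dual frame $\omega^\alpha=t^{-\sigma_\alpha}\theta^\alpha$. There is no summation over the index of $\sigma$.

\begin{definition}\label{def:model}
A \emph{model} is a metric
\[g_*=\Omega^2\eta_{\alpha\beta}\,\omega^\alpha\omega^\beta,\qquad \Omega=\Omega_0(x)t^{q(x)},\qquad q=\frac{\sigma_1+\dots+\sigma_n}{n-1},\]
where $\Omega_0$ and the $\sigma_a$ are positive, and
\begin{equation}\label{eq:sub}
t^{\sigma_a+\sigma_b-\sigma_c}\,\theta^c([E_a,E_b])\in X_+\qquad\text{for all }a,b,c .
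\end{equation}
A metric $g=\Omega^2G_{\alpha\beta}\,\omega^\alpha\omega^\beta$ is \emph{asymptotic} to $g_*$, written $g\sim g_*$, if $G-\eta\in X_+$. A solution $(g,\varphi)$ of
\[\mathrm{Ric}=d\varphi\otimes d\varphi,\qquad\Box_g\varphi=0\]
is \emph{AVTD} in the coordinates $(t,x)$ if $g$ is asymptotic to a model and $\varphi\in\varphi_1(x)\log t+\varphi_0(x)+X_+$.
\end{definition}

If its coefficients are frozen at a point $x$, then $g_*$ is a Kasner metric with proper time $\Omega/q$ and exponents
\[p_a=1-\sigma_a/q<1,\qquad p_1+\dots+p_n=1 .\]
We do not require the exponents to be distinct. Condition \eqref{eq:sub} is the usual subcriticality condition; it is automatic if $c\in\{a,b\}$. It implies that the structure functions, defined by $[e_\alpha,e_\beta]=c^\gamma_{\alpha\beta}e_\gamma$, are regular, and that their only non-zero limits are
\begin{equation}\label{eq:struct}
c^a_{0a}=-c^a_{a0}=\sigma_a\qquad\text{(no summation)}.
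\end{equation}

Let $g\sim g_*$. The components of its curvature in the frame $e_\alpha/\Omega$, multiplied by $\Omega^2$, are polynomials in $G$, $G^{-1}$, $c^\gamma_{\alpha\beta}$, $e_\alpha\log\Omega$ and their frame derivatives. Every term which contains a spatial derivative $e_a$, a function $c^c_{ab}$ or the shift $G_{0a}$ lies in $X_+$. So these components are regular, and their limits are those of the frozen Kasner metric. For a solution of the Einstein equations, $g_*$ and $\varphi_1\log t+\varphi_0$ therefore solve the equations with the spatial derivatives dropped. This is the usual meaning of velocity dominance. For any $g\sim g_*$, the Kretschmann scalar is
\begin{equation}\label{eq:kret}
|\mathrm{Riem}|_g^2=\Omega^{-4}(I_0+X_+),\qquad I_0=4q^4\Big(\sum_ap_a^2(1-p_a)^2+\sum_{a<b}p_a^2p_b^2\Big)>0 .
\end{equation}

\subsection{Generalized wave gauges}

We define a one-form $\Gamma[g]$ by
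\[\Gamma[g]=-(\Div_g\theta^\alpha)\,g(E_\alpha,\cdot).\]
If $E_a=\partial_a$ is a coordinate frame, this is $\Gamma_i\,dx^i$, where $\Gamma_i=g_{il}g^{jk}\Gamma^l_{jk}$ are the contracted Christoffel symbols used in \cite{ABIL}. For a general frame, the condition $\Gamma[g]=F$ reads, in any chart,
\[\Gamma_i=F_i+g_{il}E^l_\alpha\,g^{jk}\partial_j\theta^\alpha_k .\]
The right-hand side contains no derivatives of $g$ if $F$ contains none. The condition is thus a generalized wave gauge, and the reduced Einstein equations in this gauge are wave equations.

\begin{definition}
A \emph{gauge source} is a one-form $F=F_\alpha(t,x,G)\,\omega^\alpha$ whose components are regular near $G=\eta$. It is an \emph{asymptotic wave gauge} if $F_{\alpha*}(x,\eta)=-\delta^0_\alpha$. It is of \emph{type} $\lambda\in\R$ if
\[F_{\alpha*}(x,G)=-\lambda\,\delta^0_\alpha-(1-\lambda)G^{00}G_{0\alpha}.\]
\end{definition}

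Every source of type $\lambda$ is an asymptotic wave gauge. The sources $-dt/t+f_\alpha(t,x)\omega^\alpha$, with arbitrary $f_\alpha\in X_+$, have type $1$ and generalize those of \cite{ABIL}. The source $F_\alpha=-G^{00}G_{0\alpha}$ has type $0$ and expresses the harmonic conditions $\Box_g\log t=0$ and $\Div_g\theta^a=0$.

\begin{lemma}\label{lem:div}
If $g\sim g_*$, there are $d^\alpha\in X_+$ such that, for every one-form $u=u_\alpha\omega^\alpha$,
\begin{equation}\label{eq:div}
\Omega^2\Div_gu=G^{\alpha\beta}e_\beta u_\alpha+d^\alpha u_\alpha .
\end{equation}
Moreover, $\Gamma[g](e_\alpha)\in-\delta^0_\alpha+X_+$.
\end{lemma}

\begin{proof}
The volume form is $\Omega^{n+1}|\det G|^{1/2}\omega^0\wedge\dots\wedge\omega^n$. This gives \eqref{eq:div} with
\[d^\alpha=e_\beta G^{\alpha\beta}+G^{\alpha\beta}\big(e_\beta\log|\det G|^{1/2}+(n-1)e_\beta\log\Omega-c^\gamma_{\beta\gamma}\big).\]
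The bracket has limit zero; for $\beta=0$ this is the relation $(n-1)q=\sum\sigma_a$. Next set
\[s^\alpha=d(\sigma_\alpha\log t),\qquad s^\alpha_\beta=s^\alpha(e_\beta)\in\sigma_\alpha\delta^0_\beta+X_+ .\]
For each fixed $\alpha$,
\begin{equation}\label{eq:divtheta}
t^{-\sigma_\alpha}\Div_g\theta^\alpha=\Div_g\omega^\alpha+\la s^\alpha,\omega^\alpha\ra_g .
\end{equation}
Hence $G^{\alpha\beta}\Gamma[g](e_\beta)=-d^\alpha-G^{\alpha\beta}s^\alpha_\beta\in\delta^\alpha_0+X_+$.
\end{proof}

\subsection{Asymptotically trivial diffeomorphisms}

A map $\Psi$ which differs from the identity by elements of $X_+$, in the variables $(\log t,x)$, is $C^1$-close to the identity for small $t$. It is therefore a germ of a diffeomorphism. Its inverse is of the same kind, and composition with it preserves each $X_\mu$. Let $\sG$ be the group of such maps for which, in addition,
\[\Psi^*\omega^\alpha=J^\alpha_\beta\,\omega^\beta\qquad\text{with}\qquad J-I\in X_+ .\]
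If $g=\Omega^2G_{\alpha\beta}\omega^\alpha\omega^\beta$, then the components $\tilde G$ of $\Psi_*g$ satisfy
\begin{equation}\label{eq:push}
\tilde G^{\alpha\beta}\circ\Psi=\Big(\frac{\Omega\circ\Psi}{\Omega}\Big)^2J^\alpha_\gamma J^\beta_\delta G^{\gamma\delta}.
\end{equation}
So $\sG$ preserves the relation $g\sim g_*$. It also preserves the asymptotics of $\varphi$.

For $p=(t,x)$ and small $v\in\R^{n+1}$, let $\Theta(p,v)$ be the image of $p$ under the time-one flow of $v^\alpha e_\alpha$. For a function $\xi:M\to\R^{n+1}$, put $\Psi_\xi(p)=\Theta(p,\xi(p))$. The next lemma is the reason for this parametrization.

\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item If $f(t,x)$ is regular, so is $f\circ\Theta$, with the same limit. The same holds if $f$ has parameters. The function $(\Omega\circ\Theta)/\Omega$ is regular, with limit $e^{qv^0}$.
\item We have $\Theta^*\omega^\alpha=A^\alpha_\beta\,\omega^\beta+B^\alpha_\beta\,dv^\beta$, where $A$ and $B$ are regular and equal to $I$ at $v=0$. Moreover $A^0_\beta=B^0_\beta=\delta^0_\beta$, and $A^a_{0*}=\sigma_av^a+O(|v|^2)$.
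\item Let $Y^\alpha(t,x,v)$ be regular with limit $\delta^\alpha_0$. There is exactly one $\xi\in X_+$ with
\[A^\alpha_0(\cdot,\xi)+B^\alpha_\beta(\cdot,\xi)D\xi^\beta=Y^\alpha(\cdot,\xi).\]
\item The map $\xi\mapsto\Psi_\xi$ is a bijection from $X_+$ onto $\sG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The flow is given by $t(s)=te^{sv^0}$ and $dx/ds=v^at(s)^{\sigma_a(x)}E_a(x)$. The right-hand side of the last equation is $O(t^\epsilon)$ for some $\epsilon>0$, together with all derivatives in $(\log t,x,v)$. By the variational equations, $x(s)-x$ is regular with limit zero in any chart. The claims follow.

(ii) On $M\times\R^{n+1}$, the vector field $Z=v^\alpha e_\alpha$ has the flow $(p,v)\mapsto(\Theta(p,sv),v)$. Cartan's formula gives $\mathcal L_Z\omega^\alpha=dv^\alpha-c^\alpha_{\beta\gamma}v^\beta\omega^\gamma$. Hence $A$ and $B$ are the values at $s=1$ of the solutions of
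\[\partial_sA=-CA,\quad A|_{s=0}=I,\qquad\partial_sB=I-CB,\quad B|_{s=0}=0,\]
where $C^\alpha_\gamma=v^\beta c^\alpha_{\beta\gamma}(\Theta(p,sv))$. The matrix $C$ is regular by (i). By \eqref{eq:struct}, $C^a_0=-\sigma_av^a$, and $C^0_\gamma=0$ because $\omega^0$ is closed.

(iii) After multiplication by $B^{-1}$, this is a system \eqref{eq:fuchs} with $S^a=0$. The eigenvalues of $\cN$ are $0$ and the $-\sigma_a$, so Theorem~\ref{th:fuchs} applies.

(iv) By (ii), the matrix $J$ of $\Psi_\xi$ is
\begin{equation}\label{eq:J}
J^\alpha_\beta=A^\alpha_\beta(\cdot,\xi)+B^\alpha_\gamma(\cdot,\xi)\,e_\beta\xi^\gamma .
\end{equation}
So $\Psi_\xi\in\sG$, and by (iii) the functions $J^\alpha_0$ determine $\xi$. Conversely, given $\Psi\in\sG$, solve (iii) with $Y^\alpha=J^\alpha_0(t,x)$. For fixed $x$, the curves $r\mapsto\Psi(e^r,x)$ and $r\mapsto\Psi_\xi(e^r,x)$ both solve $dp/dr=J^\alpha_0(e^r,x)e_\alpha(p)$. Their $\log t$ components have the same derivative and the same asymptotics, so they agree. Their spatial components then solve one equation with Lipschitz constant $O(e^{\epsilon r})$, and both tend to $x$ as $r\to-\infty$. Hence $\Psi=\Psi_\xi$.
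\end{proof}

\section{AVTD solutions in asymptotic wave gauges}\label{sec:main}

\subsection{Main result}

\begin{theorem}[Existence and uniqueness of asymptotic wave coordinates]\label{th:main}
Let $g\sim g_*$, and let $F$ be a gauge source.
\begin{enumerate}
\item There is a diffeomorphism $\Psi$ near $t=0$ such that
\begin{equation}\label{eq:goal}
\Psi_*g\sim g_*\qquad\text{and}\qquad\Gamma[\Psi_*g]=F
\end{equation}
if and only if $F$ is an asymptotic wave gauge. In that case one can take $\Psi\in\sG$.
\item Let $F$ be of type $\lambda$. Among the diffeomorphisms which extend continuously to the identity of $\{0\}\times\Sigma$, the solution of \eqref{eq:goal} is unique if and only if $\lambda\le\sigma_a(x)$ for all $a$ and $x$.
\end{enumerate}
\end{theorem}

The theorem keeps the model fixed. The remaining freedom in the choice of coordinates consists of the \emph{reparametrizations}
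\begin{equation}\label{eq:repar}
\Xi(t,x)=\big(\tau(x)\,t^{\nu(x)},h(x)\big),
\end{equation}
where $\tau$ and $\nu$ are positive and $h:\Sigma\to\Sigma'$ is a diffeomorphism.

\begin{theorem}[Classification of AVTD coordinates]\label{th:iso}
Let $g'\sim g'_*$ on $M'=(0,\delta']\times\Sigma'$.
\begin{enumerate}
\item For every reparametrization $\Xi$, the metric $\Xi^*g'$ is asymptotic to a model.
\item Let $g\sim g_*$ on $M$, and let $\Psi$ be an isometry from a neighborhood of $t=0$ in $(M,g)$ onto one in $(M',g')$. Then $\Psi=\Psi_2\circ\Xi\circ\Psi_1^{-1}$, where $\Xi$ is a reparametrization and $\Psi_1,\Psi_2$ belong to the groups $\sG$ of the two models.
\item The map $h$ in $\Xi$ is the continuous extension of $\Psi$ to $t=0$. It preserves the Kasner exponents, and it preserves the direction of the largest exponent where that exponent is simple. If $g'_*=g_*$ and $h$ is the identity, then $\Psi\in\sG$.
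\end{enumerate}
\end{theorem}

Neither theorem uses the field equations, so both apply to any matter model. To obtain solutions, we use two known results. In both we assume that the eigenvector fields are globally defined, which is always true on a finite cover.

\smallskip\noindent\textbf{(A) Data on the singularity} \cite[Section~1.2]{FG}. Let $(\Sigma,\mathcal H)$ be a closed Riemannian $3$-manifold and let $\varphi_0,\varphi_1$ be functions on it. Let $\cK$ be a symmetric endomorphism field with eigenvalues $p_1<p_2<p_3$ and orthonormal eigenframe $E_a$. Assume that
\[\tr\cK=1,\qquad\tr\cK^2+\varphi_1^2=1,\qquad\Div_{\mathcal H}\cK=\varphi_1d\varphi_0,\]
and that $\theta^1([E_2,E_3])=0$ in a neighborhood of $\{p_1\le0\}$. Then there is a solution $g=-dt^2+\bar g$, $\varphi$ of the Einstein--scalar field equations with
\[t^{-p_a-p_b}\bar g(E_a,E_b)\in\delta_{ab}+X_+,\qquad\varphi\in\varphi_1\log t+\varphi_0+X_+ .\]
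It is AVTD, with $\Omega=t$ and $\sigma_a=1-p_a$. Indeed, $\sigma_a+\sigma_b-\sigma_c=2p_c$ for distinct indices and $p_2>0$, so that \eqref{eq:sub} holds. If $\varphi_0=\varphi_1=0$, then $\varphi=0$ by \eqref{eq:div} and Corollary~\ref{cor:wave}, and $g$ is a vacuum metric.

\smallskip\noindent\textbf{(B) Cauchy data} \cite{OPR}, \cite[main theorem]{FGR}. Let $n\ge3$. Consider CMC Cauchy data whose expansion normalized quantities are bounded in a sufficiently high Sobolev norm, and whose normalized Weingarten map has separated eigenvalues with $p_a+p_b-p_c<1$ for $a\ne b$, with a fixed margin. If the mean curvature is large enough in terms of these bounds, the past has a CMC foliation along which the normalized quantities converge. These conditions are open among CMC data. We state the convergence in Appendix~\ref{app:cmc}, and deduce that the solution is AVTD.

\smallskip
Theorem~\ref{th:main} now has the following consequence.

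\begin{corollary}[AVTD solutions in wave gauges without symmetry]\label{cor:einstein}
For any data as in (A) or (B), any reparametrization of the associated model, and any asymptotic wave gauge $F$, there is a smooth solution of the Einstein--scalar field equations which satisfies $\Gamma[g]=F$, is AVTD with that model, and is isometric near $t=0$ to the development of the data. For vacuum data in (A), it is a vacuum solution.
\end{corollary}

\begin{remark}
The vacuum data in (A) include those of \cite{FL}, and the polarized $U(1)$-symmetric data with distinct exponents whose Killing direction has the smallest exponent. The existence of the spacetimes is taken from the cited papers. What is new is their representation in the gauges $F$, and the uniqueness in Theorem~\ref{th:main} concerns this representation. As in \cite{ABIL}, the coordinates are fixed at the singularity; we make no claim about wave coordinates with arbitrary Cauchy data.
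\end{remark}

\begin{remark}
By Lemma~\ref{lem:div}, every system of coordinates in which a solution is AVTD satisfies an asymptotic wave gauge condition. So Corollary~\ref{cor:einstein} cannot be extended to further gauge sources.
\end{remark}

\subsection{Outline of the proof}

In \emph{Step 1} we write the gauge condition for $\Psi_\xi$ as a Fuchsian wave system for $\xi$, which gives existence. In \emph{Step 2} we prove Theorem~\ref{th:iso}, using the classical idea of taking a curvature invariant as a coordinate. This shows that every competitor in Theorem~\ref{th:main}(ii) has the form $\Psi_\xi$. In \emph{Step 3} we compute the indicial operator, which decides uniqueness.

\subsection{Construction of the coordinates}

\textbf{Step 1.} If \eqref{eq:goal} holds, then $F_{\alpha*}(x,\eta)=-\delta^0_\alpha$ by Lemma~\ref{lem:div}. Conversely, let $F$ be an asymptotic wave gauge, and let $\Psi=\Psi_\xi$ with $\xi\in X_+$. We know that $\tilde g=\Psi_*g\sim g_*$. By \eqref{eq:divtheta}, the condition $\Gamma[\tilde g]=F$ is equivalent to
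\[\Div_{\tilde g}\omega^\alpha+\la s^\alpha+F,\omega^\alpha\ra_{\tilde g}=0\qquad\text{for each }\alpha .\]
We pull this back by $\Psi$ and use \eqref{eq:div}. The result is, with no summation over $\alpha$,
\begin{equation}\label{eq:gauge}
G^{\beta\gamma}e_\gamma J^\alpha_\beta+d^\beta J^\alpha_\beta+K^{\alpha\delta}\big(s^\alpha_\delta\circ\Psi+F_\delta(\Psi,\tilde G\circ\Psi)\big)=0,\qquad K^{\alpha\delta}:=G^{\beta\gamma}J^\alpha_\beta J^\delta_\gamma .
\end{equation}
Here $J$ is given by \eqref{eq:J} and $\tilde G\circ\Psi$ by \eqref{eq:push}.

By Lemma~\ref{lem:exp}, the functions $J$, $K$, $s^\alpha_\delta\circ\Psi$, $\tilde G\circ\Psi$ and $F_\delta(\Psi,\tilde G\circ\Psi)$ are regular functions of $(t,x,\xi,e_\beta\xi)$. Differentiating \eqref{eq:J}, we see that $e_\gamma J^\alpha_\beta-B^\alpha_\kappa\,e_\gamma e_\beta\xi^\kappa$ is also such a function. At $\xi=0$, the limit of the left-hand side of \eqref{eq:gauge} is
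\[\eta^{\alpha\delta}(\sigma_\alpha-1)\delta^0_\delta=0 .\]
After multiplication by $B^{-1}$, \eqref{eq:gauge} is therefore a Fuchsian wave system. By Corollary~\ref{cor:wave} it has a solution $\xi\in X_+$. This proves Theorem~\ref{th:main}(i).

\subsection{Isometries of AVTD metrics}

\textbf{Step 2.} Given $\Xi$ as in \eqref{eq:repar}, define
\[\sigma_a=\nu\,(\sigma'_a\circ h),\qquad\theta^a=\nu^{-1}\tau^{-\sigma'_a\circ h}\,h^*\theta'^a,\qquad\Omega=\nu\,(\Omega'\circ\Xi).\]
Composition with $\Xi$ preserves $X_+$. For distinct $a,b,c$, the function $\theta^c([E_a,E_b])$ is a smooth multiple of $\theta'^c([E'_a,E'_b])\circ h$. So these data define a model, with Kasner exponents $p'_a\circ h$. We have $\Xi^*\omega'^a=\nu\omega^a$ and
\[\Xi^*\omega'^0=\nu\omega^0+d\log\tau+\log t\,d\nu ,\]
and the last two terms have components in $X_+$. Hence $\Xi^*g'$ is asymptotic to this model, which proves part (i) of Theorem~\ref{th:iso}.

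For part (ii), let $T=-\frac14\log|\mathrm{Riem}|_g^2$. By \eqref{eq:kret},
\[T=q\log t+T_0(x)+X_+,\]
where $T_0$ depends only on the model. It follows that the vector field $V=\nabla T/\la\nabla T,\nabla T\ra_g$ has components $V^\alpha\in q^{-1}\delta^\alpha_0+X_+$ in the frame $e_\alpha$. Apply Lemma~\ref{lem:exp}(iii) with $Y^\alpha=q(x)\,V^\alpha\circ\Theta$. By \eqref{eq:J}, we obtain $\Psi_1\in\sG$ with $d\Psi_1(e_0)=q(x)\,V\circ\Psi_1$. Since $V(T)=1$, the function $T\circ\Psi_1-q\log t-T_0$ is independent of $t$. It lies in $X_+$, and so it vanishes.

Construct $T'$, $V'$ and $\Psi_2$ in the same way from $g'$. The isometry $\Psi$ carries $(T,V)$ to $(T',V')$. Therefore $\Xi=\Psi_2^{-1}\circ\Psi\circ\Psi_1$ maps the lines $x=\text{const}$ to lines $x'=\text{const}$. Thus $\Xi(t,x)=(t',h(x))$ with a diffeomorphism $h$, and
\begin{equation}\label{eq:Tmatch}
q'(h(x))\log t'+T_0'(h(x))=q(x)\log t+T_0(x).
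\end{equation}
This is a reparametrization, and (ii) follows.

Clearly $h$ is the extension of $\Psi$ to $t=0$. The metric $\Psi_1^*g=\Xi^*\Psi_2^*g'$ is asymptotic both to $g_*$ and to the model constructed in (i). For a metric asymptotic to a model, $|e_0|$ is comparable to $t^q$, and the squared length of a fixed vector $W\in T_x\Sigma$ is comparable to $\sum_at^{2qp_a}\theta^a(W)^2$. These rates determine the exponents with their multiplicities, as well as the direction of a simple largest exponent. Finally, if $g'_*=g_*$ and $h$ is the identity, then $\Xi$ is the identity by \eqref{eq:Tmatch}. This completes the proof of Theorem~\ref{th:iso}.

\subsection{Uniqueness of the coordinates}

\textbf{Step 3.} By Theorem~\ref{th:iso}(iii) and Lemma~\ref{lem:exp}(iv), the maps considered in Theorem~\ref{th:main}(ii) correspond bijectively to the solutions $\xi\in X_+$ of \eqref{eq:gauge}. We compute the indicial operator for a source of type $\lambda$.

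The inverse of $\tilde G\circ\Psi$ is a multiple of $K$. So in the limit the last term of \eqref{eq:gauge} is
\[(\sigma_\alpha-\lambda)K^{\alpha0}-(1-\lambda)K^{00}\delta^\alpha_0 ,\]
which vanishes for $\alpha=0$. Now drop the terms $e_a\xi$. The first term of \eqref{eq:gauge} becomes $-DJ^\alpha_0$. By Lemma~\ref{lem:exp}(ii) we have $J^0_b=0$ and, to first order in $\xi$,
\[J^0_0=1+D\xi^0,\qquad J^a_0=(D+\sigma_a)\xi^a,\qquad K^{a0}=-J^a_0 .\]
The factor $B^{-1}$ does not affect the linearization. Therefore
\[(L\xi)^0=-D^2\xi^0,\qquad(L\xi)^a=-(D+\sigma_a-\lambda)(D+\sigma_a)\xi^a .\]
The roots are $0$, $-\sigma_a$ and $\lambda-\sigma_a$. If $\lambda\le\sigma_a$ for all $a$ and $x$, uniqueness follows from Corollary~\ref{cor:wave}.

Suppose instead that $\rho=\lambda-\sigma_a$ is positive at some point $x_0$, and let $\xi$ be a solution. Choose $\epsilon<\rho(x_0)/2$ so small that $\xi\in X_\epsilon$ and \eqref{eq:taylor} holds. Put $\mu=\rho(x_0)-\epsilon/2$. Let $w$ have the single non-zero component $w^a=\chi(x)t^\rho$, where $\chi(x_0)=1$ and $\chi$ is supported in $\{\rho>\mu\}$. Then $w\in X_\mu$ and $Lw=0$, so $\xi+w$ solves the system up to an error in $X_{\mu+\epsilon}$. Corollary~\ref{cor:wave} gives a solution in $\xi+w+X_{\mu'}$ with $\rho(x_0)<\mu'<\mu+\epsilon$. It differs from $\xi$, since $w\notin X_{\mu'}$. The proof of Theorem~\ref{th:main} is complete.

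\section{Coordinate wave gauges on the torus}\label{sec:torus}

When $\Sigma=T^n$, one can also impose the gauge condition on $\Gamma^{\rm co}[g]=\Gamma_i\,dx^i$, computed in the standard coordinates. This is the form used in \cite{ABIL}. Write $E_a=E_a^i\partial_i$, and let $\partial_{E_b}E_a=E_b(E^i_a)\partial_i$. For the spatial coordinates we have $dx^i=E^i_a\theta^a$, and so
\[\Box_gx^i=E^i_a\Div_g\theta^a+\Omega^{-2}G^{ab}t^{\sigma_a+\sigma_b}E_b(E^i_a).\]
Consequently
\begin{equation}\label{eq:Z}
\Gamma^{\rm co}[g]=\Gamma[g]-G_{\alpha c}Z^c\omega^\alpha,\qquad Z^c=\sum_{a,b}G^{ab}\,t^{\sigma_a+\sigma_b-\sigma_c}\,\theta^c(\partial_{E_b}E_a).
\end{equation}
In contrast to \eqref{eq:sub}, the diagonal terms $a=b$ occur in $Z^c$.

\begin{proposition}\label{prop:torus}
Let $g\sim g_*$ on $(0,\delta]\times T^n$, with $\sigma_1\ge\dots\ge\sigma_n$.
\begin{enumerate}
\item If $E_a\in\operatorname{span}(\partial_a,\dots,\partial_n)$ for every $a$, then Theorem~\ref{th:main} holds with $\Gamma^{\rm co}$ in place of $\Gamma$.
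\item Suppose that $\Gamma^{\rm co}[g](e_\alpha)\to-\delta^0_\alpha$ as $t\searrow0$, or that the spatial coordinates are harmonic. Then $\theta^c(\partial_{E_n}E_n)=0$ at every point where $\sigma_{n-1}>\sigma_n$ and $\sigma_c\ge2\sigma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only terms with $c\ge a$, and hence $\sigma_c\le\sigma_a$, occur in $Z^c$. So $Z^c$ is a regular function of $(t,x,G)$ with limit zero. By \eqref{eq:Z}, we may apply Theorem~\ref{th:main} to the source $F+G_{\alpha c}Z^c\omega^\alpha$, which has the same limit as $F$.

(ii) Under either hypothesis, $G^{c\alpha}\Gamma^{\rm co}[g](e_\alpha)\to0$. By Lemma~\ref{lem:div} and \eqref{eq:Z}, $Z^c\to0$. But at the points in question, $Z^c=t^{2\sigma_n-\sigma_c}\big(\theta^c(\partial_{E_n}E_n)+o(1)\big)$.
\end{proof}

The data of \cite{FL} have a triangular eigenframe as in (i). With $F_\alpha=-G^{00}G_{0\alpha}$, we conclude that their developments are AVTD in coordinates for which $\log t,x^1,x^2,x^3$ are all harmonic. For general data, part (ii) gives a global obstruction.

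\begin{theorem}\label{th:no}
There are analytic, polarized $U(1)$-symmetric vacuum data on $T^3$ as in (A) with the following property. Let $g'$ be any metric on $(0,\delta]\times T^3$ which is isometric to their development near $t=0$, and which is AVTD in the sense of Definition~\ref{def:model}. Then its spatial coordinates are not all harmonic. Nor can its contracted Christoffel symbols satisfy $t\Gamma_0\to-1$ with bounded $\Gamma_1,\Gamma_2,\Gamma_3$.
\end{theorem}

\begin{proof}
We take
\[\mathcal H=e^{2w}(dx^2+dy^2)+e^{2\gamma}dz^2,\qquad\cK=\Big(\frac{1-p}2\,I+S\Big)\oplus p,\]
where $w,\gamma,p$ and the symmetric trace-free $2\times2$ matrix $S$ depend on $(x,y)$. Then $\tr\cK=1$, and $\tr\cK^2=1$ holds if $S$ has the eigenvalues $\pm\frac12\sqrt{(1-p)(1+3p)}$. Put
\[\rho=2w+\gamma,\qquad\Pi=\tfrac12(1-3p)e^\rho,\qquad\chi=\gamma+\tfrac13\log(1-3p).\]
The formula $(\Div\cK)_i=e^{-\rho}\partial_j(e^\rho\cK^j_i)-\frac12\cK^{jk}\partial_i\mathcal H_{jk}$ shows that $\Div\cK=0$ is equivalent to
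\begin{equation}\label{eq:mom}
\partial_j(e^\rho S_{ij})=-\Pi\,\partial_i\chi,\qquad i,j\in\{x,y\}.
\end{equation}

For small $\varepsilon>0$, set
\begin{gather*}
\chi=\varepsilon\sin x,\qquad\Pi=\tfrac{13}3+\varepsilon\cos x\cos y,\qquad e^\rho S=\begin{pmatrix}1+u_x&u_y\\u_y&-1-u_x\end{pmatrix},\\
u=\tfrac{13}3\varepsilon\cos x+\varepsilon^2\big(\tfrac12+\tfrac1{10}\cos2x\big)\cos y .
\end{gather*}
The left-hand side of \eqref{eq:mom} is $(\Delta u,0)$, and $\Delta u=-\varepsilon\Pi\cos x$. So \eqref{eq:mom} holds. With $r=\sqrt{(1+u_x)^2+u_y^2}$, the condition on the eigenvalues becomes
\[\frac{\sqrt{(1-p)(1+3p)}}{1-3p}=\frac r\Pi .\]
At $p=-2/7$, the left-hand side equals $3/13$ and has positive derivative. For small $\varepsilon$, this equation therefore determines an analytic function $p$ close to $-2/7$. Then $\rho$, $\gamma$ and $w$ are determined in turn. The exponents are close to $(-\frac27,\frac37,\frac67)$, and $\theta^1$ is a multiple of $dz$. Thus the data are as in (A). Moreover $\sigma_1>\sigma_2>2\sigma_3$, because $(\sigma_1,\sigma_2,\sigma_3)$ is close to $(\frac97,\frac47,\frac17)$.

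The integral curves of $E_3$ satisfy
\[\frac{dy}{dx}=\frac{u_y}{1+u_x+r}=-\varepsilon^2\,\frac{\frac12+\frac1{10}\cos2x}{1+u_x+r}\,\sin y .\]
Along those with $0<y<\pi$, the coordinate $y$ is strictly monotone. These curves are not recurrent.

Suppose that $g'$ is AVTD and satisfies one of the two gauge conditions. By Theorem~\ref{th:iso}, its model can be ordered so that $\sigma'_1>\sigma'_2>2\sigma'_3$, and a diffeomorphism of $T^3$ maps the integral curves of $E_3$ onto those of $E'_3$. By Proposition~\ref{prop:torus}(ii), $\partial_{E'_3}E'_3$ is parallel to $E'_3$. So the integral curves of $E_3'$ are complete straight lines in $T^3$. Every such line is recurrent, which is a contradiction.
\end{proof}

By Corollary~\ref{cor:einstein}, the same spacetime is AVTD in every asymptotic wave gauge adapted to its frame.

\section{Gowdy spacetimes: solution space and relation to areal coordinates}\label{sec:gowdy}

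\subsection{Statement of the result}

In this section functions depend on $(t,x)\in(0,\delta]\times T^1$. As in \cite{ABIL}, we consider vacuum metrics
\begin{equation}\label{eq:gowdy}
g=g_{00}dt^2+2g_{01}dt\,dx+g_{11}dx^2+R\big(e^P(dy+Q\,dz)^2+e^{-P}dz^2\big).
\end{equation}
They have $\Gamma_2=\Gamma_3=0$. The asymptotic data are functions $k$, $g_{00*}<0$, $g_{11*}>0$, $R_*>0$, $P_*$, $Q_*$, $Q_{**}$ on $T^1$, subject to the momentum constraint
\begin{equation}\label{eq:con}
\frac{g_{00*}'}{g_{00*}}=-kP_*'+2ke^{2P_*}Q_{**}Q_*'+\frac{3-k^2}2\,\frac{R_*'}{R_*}.
\end{equation}
From them we form
\[a_*=-\frac{g_{00*}}{g_{11*}},\qquad\ell=\frac1{2\pi}\int_0^{2\pi}\frac{R_*}{\sqrt{a_*}}\,dx,\qquad\tau=\frac{R_*}\ell,\qquad h(x)=\int_0^x\frac\tau{\sqrt{a_*}}\,dx .\]

Put $a=-g_{00}/g_{11}$ and $b=g_{01}/g_{11}$, and suppose that $R\in t(R_*+X_+)$, $a\in a_*+X_+$ and $b\in X_+$. By the vacuum equations, $s=R/\ell$ solves the wave equation of the $(t,x)$-part of the metric. So it has a conjugate function $\vartheta$, given by
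\begin{equation}\label{eq:conj}
\vartheta_x=\frac{s_t-bs_x}{\sqrt{a+b^2}}\in h'+X_+,\qquad\vartheta_t=\frac{bs_t+as_x}{\sqrt{a+b^2}}\in X_+ .
\end{equation}
With the right constant of integration,
\begin{equation}\label{eq:chi}
s\in t(\tau(x)+X_+),\qquad\vartheta\in h(x)+tX_+ .
\end{equation}
Hence $\chi(t,x)=(s,\vartheta)$ is a change of coordinates, and $g=\chi^*g^A$ for a vacuum metric in areal form,
\begin{equation}\label{eq:areal}
g^A=s^{-1/2}e^{\Lambda/2}(-ds^2+d\vartheta^2)+\ell s\big(e^P(dy+Q\,dz)^2+e^{-P}dz^2\big).
\end{equation}
Conversely, the pullback of \eqref{eq:areal} by any map of the form \eqref{eq:chi} has the assumed behavior of $R$, $a$ and $b$. We write $\hat x=h^{-1}(\vartheta)\in x+tX_+$.

\begin{theorem}\label{th:gowdy}
Let the data satisfy \eqref{eq:con} and $0<k<1$, and let $F_0,F_1$ be functions of $(t,x)$.
\begin{enumerate}
\item There is a vacuum metric \eqref{eq:gowdy} with $\Gamma_0=-1/t+F_0$, $\Gamma_1=F_1$ and
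\begin{equation}\label{eq:exp}
\begin{gathered}
t^{(1-k^2)/2}(g_{00},g_{11},g_{01})\in(g_{00*},g_{11*},0)+X_+,\qquad R\in t(R_*+X_+),\\
P\in-k\log t+P_*+X_+,\qquad Q\in Q_*(\hat x)+t^{2k}(Q_{**}+X_+)
\end{gathered}
\end{equation}
if and only if $tF_0,tF_1\in X_+$. This metric is unique and AVTD.
\item If moreover $F_1\in X_0$, then $\hat x$ may be replaced by $x$ in \eqref{eq:exp}. If $F_1\in F_{10}(x)+X_+$, then
\begin{equation}\label{eq:shift}
g_{01}\in t^{(k^2+1)/2}\Big(g_{00*}\Big(F_{10}+\frac{R_*'}{R_*}+\frac{a_*'}{2a_*}\Big)+X_+\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{ABIL} assumes $k<3/4$, that $tF_0=O(t^{\xi_0})$ with $\xi_0>\max\{0,2k-1\}$, and that $F_1$ converges to the one function $F_{10}$ for which the leading coefficient in \eqref{eq:shift} vanishes. Our spaces also control the $D$-derivatives of $F_0$ and $F_1$, but this control follows from the conclusions of that theorem.
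\end{remark}

\subsection{Proof of Theorem~\ref{th:gowdy}}

We use the frame $e_0=D=s\partial_s$, $e_1=s\partial_\vartheta$, and write $\Box=-e_0^2+e_1^2$ and $\la df,df'\ra=-e_0f\,e_0f'+e_1f\,e_1f'$. On functions of $(s,\vartheta)$, these are the wave operator and the inner product of \eqref{eq:areal}, both multiplied by $s^{3/2}e^{\Lambda/2}$. The first lemma shows that the gauge condition decouples from the Einstein equations.

\begin{lemma}\label{lem:univ}
Fix $\tau$ and $h$, and let $tF_0,tF_1\in X_+$. There is a map $\chi$ of the form \eqref{eq:chi} such that $\chi^*g^A$ has $\Gamma_0=-1/t+F_0$ and $\Gamma_1=F_1$ for \emph{every} metric \eqref{eq:areal}. For no metric \eqref{eq:areal} does another map of this form have that property.
\end{lemma}

\begin{proof}
Regard $(t,x)$ as functions of $(s,\vartheta)$, and put $f=F_0\,dt+F_1\,dx$. The gauge conditions are
\begin{equation}\label{eq:univ}
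\Box\log t+\la f,d\log t\ra=0,\qquad\Box x-\la d\log t,dx\ra+\la f,dx\ra=0 .
\end{equation}
They do not involve $\Lambda$, $P$ or $Q$. With $j=h^{-1}$, the inverses of the maps \eqref{eq:chi} are exactly the maps
\[t=\frac{s\,e^{\xi^0}}{\tau(j(\vartheta))},\qquad x=j(\vartheta)+s\xi^1,\qquad\xi\in X_+ .\]
Substitute this into \eqref{eq:univ}, and divide the second equation by $s$. The quantities $e_\alpha\log t$ and $s^{-1}e_\alpha x$ are regular functions of $(s,\vartheta,\xi,e_\beta\xi)$. The components of $f$ are regular with limit zero. Up to regular terms with limit zero, the equations are
\[\Box\xi^0=0,\qquad-(D+1)^2\xi^1+e_1^2\xi^1+(1+D\xi^0)(D+1)\xi^1-e_1\xi^0\,(j'+e_1\xi^1)=0 .\]
This is a Fuchsian wave system with $L\xi=-(D^2\xi^0,\,D(D+1)\xi^1)$. Its roots are $0$ and $-1$, so Corollary~\ref{cor:wave} gives a unique solution in $X_+$.
\end{proof}

The second lemma is the known result in areal coordinates \cite{KR,Re,BL}. We include a short proof, in order to have it in our function spaces.

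\begin{lemma}\label{lem:areal}
Given functions $k,P_*,Q_*,Q_{**},\Lambda_*$ of $\vartheta$ with $0<k<1$ and $\Lambda_*'=-2kP_*'+4ke^{2P_*}Q_{**}Q_*'$, there is a unique vacuum metric \eqref{eq:areal} with
\[P=-k\log s+P_*+u,\qquad Q=Q_*+s^{2k}(Q_{**}+w),\qquad\Lambda\in k^2\log s+\Lambda_*+X_+,\]
where $u,w\in X_+$.
\end{lemma}

\begin{proof}
The evolution equations are $\Box P=e^{2P}\la dQ,dQ\ra$ and $\Box Q=-2\la dP,dQ\ra$. They take the form
\[D^2u=\cdots,\qquad D(D+2k)w+4kQ_{**}Du=-2Du\,(D+2k)w+\cdots .\]
Each omitted term is a smooth function of $\vartheta$, $u$, $w$ and their derivatives, multiplied by a coefficient which contains one of the factors $s^{2k}$, $s^{2-2k}$, $s^2$ and lies in $X_+$. So \eqref{eq:taylor} holds for the operator on the left, whose roots are $0$ and $-2k$. As in the proof of Theorem~\ref{th:fuchs}, there are approximate solutions of every order, and the difference of two solutions lies in every $X_\mu$.

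In the variables $u$ and $W=s^k(Q_{**}+w)$, we have
\[e^PDQ=e^{P_*+u}(D+k)W,\qquad e^Pe_1Q=e^{P_*+u}\big(s^{1-k}Q_*'+e_1W+k's\log s\,W\big).\]
The equation for $P$, and the equation for $Q$ divided by $s^k$, therefore form a Fuchsian wave system. Parts (i) and (ii) of Theorem~\ref{th:fuchs}, with $\mu'>1$, give existence and uniqueness.

The remaining Einstein equations are
\[D\Lambda=(DP)^2+(e_1P)^2+e^{2P}\big((DQ)^2+(e_1Q)^2\big),\qquad\Lambda_\vartheta=2(P_\vartheta DP+e^{2P}Q_\vartheta DQ).\]
They are compatible by the evolution equations. The first gives the expansion of $\Lambda$, and the second then reduces to the stated condition on $\Lambda_*'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gowdy}]
(i) Under a map \eqref{eq:chi}, the expansions \eqref{eq:exp} are equivalent to those of Lemma~\ref{lem:areal} for the following data at $\vartheta=h(x)$:
\[k^A=k,\quad P^A_*=P_*+k\log\tau,\quad Q^A_*=Q_*,\quad Q^A_{**}=\tau^{-2k}Q_{**},\quad e^{\Lambda_*/2}=-g_{00*}\tau^{-(k^2+3)/2}.\]
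Differentiating the last relation shows that \eqref{eq:con} is equivalent to the constraint in that lemma. Hence $g=\chi^*g^A$, with $\chi$ and $g^A$ from the two lemmas, is a solution. Every solution has the form $\chi^*g^A$, as shown above, and both factors are unique.

The metric is asymptotic to a model with
\[q=\frac{k^2+3}4,\qquad(\sigma_1,\sigma_2,\sigma_3)=\Big(1,\frac{(1+k)^2}4,\frac{(1-k)^2}4\Big),\]
whose forms $\theta^a$ are multiples of $dx$, $dy+Q_*dz$ and $dz$. Indeed, $e^P(Q-Q_*(x))\in X_+$. The only non-trivial case of \eqref{eq:sub} has the exponent $\sigma_1+\sigma_3-\sigma_2=1-k>0$.

For necessity, note that $t\Gamma_0+1$ and $t\Gamma_1$ lie in $X_+$ for every metric $\chi^*g^A$. This follows from \eqref{eq:univ}, which determines $f$ in terms of $\xi\in X_+$.

(ii) A direct calculation gives $\Gamma_1=-R_x/R-(b_t+a_x/2)/(a+b^2)$. Thus
\[b_t=-(a+b^2)(F_1+R_x/R)-a_x/2 .\]
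If $F_1\in X_0$, then $b\in tX_0$, and $\vartheta\in h+t^2X_0$ by \eqref{eq:conj}. So $Q_*(\hat x)-Q_*(x)\in t^2X_0\subset t^{2k}X_+$. If $F_1\in F_{10}+X_+$, integrating the same equation yields \eqref{eq:shift}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:univ} also applies to Gowdy spacetimes with spikes or high velocities. For every smooth solution and every $\vartheta_0$, Ringstr\"om \cite{Ri06} proved that $|s\partial_sP|\to v_\infty(\vartheta_0)$, while $e^Ps\partial_sQ$, $sP_\vartheta$ and $e^PsQ_\vartheta$ tend to zero, uniformly on $|\vartheta-\vartheta_0|\le s$. By \eqref{eq:chi}, the line $x=h^{-1}(\vartheta_0)$ stays in this region. Also $t\partial_t=(1+o(1))e_0+o(1)e_1$ and $t\partial_x=o(1)e_0+O(1)e_1$. So the same pointwise limits hold, with $(t,x)$ in place of $(s,\vartheta)$, in all these gauges and for every $T^3$-Gowdy spacetime.
\end{remark}

\subsection{The solution space}

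Let $\mathcal S$ be the set of solutions given by the main theorem of \cite{ABIL}. Let $\mathcal S^A\subset\mathcal S$ be the set of areal solutions, which are normalized there by $\ell=1$ and $\Lambda_*(0)=0$. Section~5 of that paper asks whether every element of $\mathcal S$ is obtained from $\mathcal S^A$ by a transformation
\begin{equation}\label{eq:ABIL}
s=(\tau+f_0)\,t,\qquad\vartheta=h+(h_1+f_1)\,t^2,\qquad2h_1h'=\tau\tau',
\end{equation}
with $f_0$ and $f_1$ decaying fast enough to produce admissible gauge source functions.

\begin{corollary}\label{cor:space}
Every $g\in\mathcal S$ is the pullback of an areal solution \eqref{eq:areal} by a transformation \eqref{eq:ABIL} with $f_0,f_1\in X_+$. That solution arises from an element of $\mathcal S^A$ by multiplying the $(s,\vartheta)$-part and the orbit part of the metric by two positive constants. Without these constants the statement is false.
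\end{corollary}

\begin{proof}
The elements of $\mathcal S$ satisfy \eqref{eq:exp}, with $b\in tX_+$. By \eqref{eq:conj}, $\vartheta_t\in t(\sqrt{a_*}\,\tau'+X_+)$. Since $\sqrt{a_*}=\tau/h'$, this gives \eqref{eq:ABIL}. The two constants are $e^{\Lambda_*(0)/2}$ and $\ell$. A pullback of an element of $\mathcal S^A$ by \eqref{eq:ABIL} has $R_*/\sqrt{a_*}=h'$, and hence $\ell=1$. But $g_{11*}$ is a free function in \cite{ABIL}, so $\ell$ takes every positive value on $\mathcal S$.
\end{proof}

\appendix
\section{First-order reduction of Fuchsian wave systems}\label{app:red}

We prove Corollary~\ref{cor:wave}, using the shifted variables of \cite[Appendix~A]{ABIL}. Divide \eqref{eq:wave} by $G^{00}$ and use $De_a=e_aD+\sigma_ae_a$. This gives
\[D^2u-2\beta^ae_aDu-\gamma^{ab}e_ae_bu=\tilde H,\]
where $\beta^a\in X_+$, $\gamma^{ab}\in\delta^{ab}+X_+$, and $\tilde H$ is regular with limit $H_*$. Fix a constant $m\ge\max\sigma_a$. The variables $u$, $u_0=Du+mu$ and $u_a=e_au$ satisfy
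\begin{align*}
Du&=u_0-mu,\\
Du_0-2\beta^ae_au_0-\gamma^{ab}e_au_b&=\tilde H+m(u_0-mu)-2m\beta^au_a,\\
\gamma^{ab}(Du_b-e_bu_0)&=\gamma^{ab}(\sigma_b-m)u_b .
\end{align*}
This is a system of the form \eqref{eq:fuchs}. Its matrix $\cN$ is block triangular, and the eigenvalues are the roots of $L$ together with the numbers $\sigma_a-m\le0$. An approximate solution of \eqref{eq:wave} gives one of this system, of the same order.

Conversely, for a solution of the first-order system, $C_a=u_a-e_au$ satisfies $DC_a=(\sigma_a-m)C_a$. If the solution lies in $X_+$, then $C_a=0$, and $u$ solves \eqref{eq:wave}. Finally, \eqref{eq:taylor} for \eqref{eq:wave} follows again from Taylor's formula, since $e_a$ gains a positive power of $t$.

\section{AVTD behavior of the CMC solutions}\label{app:cmc}

We check that the solutions in (B) satisfy Definition~\ref{def:model}. Related estimates for the eigenframe appear in \cite{Ri22,FG}. Let $Y_\mu$ be the space of functions whose spatial derivatives of all orders are $O(t^\mu)$.

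In the zero-shift coordinates of \cite{OPR,FGR}, the metric is $g=-N^2dt^2+\bar g$ and the mean curvature is $1/t$. Let $\cK$ be $t$ times the Weingarten map, and put $\pi=N^{-1}D\varphi$. The main theorem of \cite{FGR} states that $\cK$, $\bar g(t^{-\cK}\cdot,t^{-\cK}\cdot)$, $\pi$ and $\varphi-\pi\log t$ differ by elements of $Y_\epsilon$, for some $\epsilon>0$, from smooth limits $\cK_*$, $\mathcal H$, $\varphi_1$ and $\varphi_0$. The eigenvalues $p_a$ of $\cK_*$ are distinct, and
\[\sum p_a=\sum p_a^2+\varphi_1^2=1,\qquad p_a+p_b-p_c<1\quad(a\ne b).\]
The orthonormal eigenframe $E_a$, with $\sigma_a=1-p_a$ and $\Omega=t$, thus defines a model. The field equations give
\begin{align}
D\bar g&=2N\bar g(\cK\cdot,\cdot),\qquad D\varphi=N\pi,\label{eq:B1}\\
D\cK&=(1-N)\cK+t^2\big(\bar\nabla^2N-N\,\mathrm{Ric}_{\bar g}+N\,\bar\nabla\varphi\otimes\bar\nabla\varphi\big)^\sharp,\label{eq:B2}\\
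D\pi&=(1-N)\pi+t^2\big(N\bar\Delta\varphi+\la\bar\nabla N,\bar\nabla\varphi\ra\big),\label{eq:B3}\\
(\kappa-t^2\bar\Delta)(N-1)&=1-\kappa,\qquad\kappa=\tr\cK^2+\pi^2\in1+Y_\epsilon .\label{eq:B4}
\end{align}
Below, $\epsilon$ is decreased finitely many times.

\emph{The lapse.} Let $q_a\in p_a+Y_\epsilon$ be the eigenvalues of $\cK$. The eigenvectors $\hat e_a=t^{1-q_a}\hat E_a$, with $\hat E_a\in E_a+Y_\epsilon$, are orthonormal for $t^{-2}\bar g$. Their coefficients lie in $Y_\epsilon$. By the inequalities on the $p_a$, so do their structure functions. Hence $t^2\bar\Delta=\sum\hat e_a\hat e_a+Y_\epsilon\,\hat e_a$.

Suppose that $(\kappa-t^2\bar\Delta)u=f$, and put $\|u\|_*^2=\|u\|_{H^m}^2+\sum_{a,|I|\le m}\|\hat e_aE_Iu\|_{L^2}^2$. Apply $E_I$, multiply by $E_Iu$ and integrate by parts. Since $[E_I,\hat e_a]$ has order at most $|I|$ and coefficients in $Y_\epsilon$, we find
\[\|u\|_*^2\le C\|f\|_{H^m}\|u\|_*+C_mt^\epsilon\|u\|_*^2 .\]
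So $f\in Y_\epsilon$ implies $u\in Y_\epsilon$. In particular, $N-1\in Y_\epsilon$.

\emph{The frame.} By \eqref{eq:B2}, the components of $D\cK$ in the frame $\hat e_a$ lie in $Y_\epsilon$. Write $D\hat e_b=w^a_b\hat e_a$. Differentiating $\cK\hat e_b=q_b\hat e_b$ gives $(q_b-q_a)w^a_b=(D\cK)^a_b$ for $a\neq b$, and \eqref{eq:B1} gives $w^b_b=1-Nq_b$. Thus $w^a_b\in\sigma_b\delta^a_b+Y_\epsilon$. Define
\[m^a_b=\omega^a(\hat e_b),\qquad z^a_b=t^{\sigma_a-\sigma_b}m^a_b=t^{p_b-q_b}\theta^a(\hat E_b).\]
Then $z^a_b\in\delta^a_b+Y_\epsilon$ and $Dz^a_b\in t^{\sigma_a-\sigma_b}\sum_cm^a_c\,Y_\epsilon$.

Suppose that the matrix $m$ lies in $Y_\mu$ with $\mu\le0$; this is true for sufficiently negative $\mu$. Near a point where $\sigma_a-\sigma_b+\mu+\epsilon>0$, integration from $t=0$ gives $m^a_b-\delta^a_b\in Y_{\mu+\epsilon/2}$. Near any other point, the same conclusion follows from $z^a_b-\delta^a_b\in Y_\epsilon$. After finitely many steps we reach $\mu=0$, and so $m-I\in Y_{\epsilon/2}$. After decreasing $\epsilon$, it follows that
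\[G-\eta,\qquad\omega^a(\cK e_b)-p_a\delta^a_b,\qquad\pi-\varphi_1,\qquad\varphi-\varphi_1\log t-\varphi_0\]
all lie in $Y_\epsilon$.

\emph{Time derivatives.} Written in the frame $e_a$, equations \eqref{eq:B1}--\eqref{eq:B3} express the $D$-derivatives of these quantities, apart from $G_{00}=-N^2$, as regular functions of the quantities themselves and their spatial derivatives. The limits of these functions vanish at zero. Take $\epsilon$ smaller than the decay rates of these functions. If all $D$-derivatives of order at most $j$ lie in $Y_\epsilon$, then so do those of order $j+1$, except possibly $D^{j+1}N$. Differentiating \eqref{eq:B4} gives $(\kappa-t^2\bar\Delta)D^{j+1}N\in Y_\epsilon$, and the estimate above applies. By induction, $G-\eta$ and $\varphi-\varphi_1\log t-\varphi_0$ lie in $X_+$.

\end{document}
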